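\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\set}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title[Symmetric topological recursion is KP integrable]{Topological recursion on a rational curve is KP integrable whenever it is symmetric}
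\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Bouchard--Eynard topological recursion on the sphere, with arbitrary ramification of $x$ and arbitrary zeros and poles of $y$. We prove that if $\omega^{(0)}_3$ is symmetric, then all the differentials are symmetric and KP integrable, and we construct their determinantal kernel. On any Riemann surface, we show that the blobbed recursion is KP integrable if and only if its blobs are. For simple ramification on the sphere we prove a converse: KP integrability, the linear loop equations and the dilaton equation characterize topological recursion among nondegenerate systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological recursion (TR)~\cite{EO} turns a Riemann surface with two functions $x,y$ and a bidifferential $B$ into a sequence of multidifferentials $\omega^{(g)}_n$. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved in~\cite{rational} that on the sphere these differentials are KP integrable, provided that the zeros of $dx$ are simple and $dy$ is regular and nonzero at them. They later extended this theorem to their generalized TR~\cite[Theorem~6.4]{genTR}, to non-perturbative differentials in any genus~\cite{np}, as conjectured in~\cite{BoE}, and to generalized TR with arbitrary KP integrable blobs~\cite{blobbed}.

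There is a second, older extension of TR beyond simple ramification: the Bouchard--Eynard recursion~\cite{BHLMR,BE}, which corresponds to higher Airy structures~\cite{BBCCN}. It differs from generalized TR already for $x=z^r$, $y=z^{s-r}$ with $1\le s\le r-2$, see~\cite{BCGS}, so the theorems above do not cover it. Its output can fail to be symmetric, and then it defines no partition function. Our main result is that this is the only obstruction to KP integrability. We also prove two converse statements, one for the theorem of~\cite{blobbed} and one for the theorem of~\cite{rational}.

\subsection{Main theorem}
Let $\Sigma=\C P^1$ and $B=\frac{dz_1dz_2}{(z_1-z_2)^2}$. Fix a finite set $P\subset\C$ and, for each $q\in P$,
\begin{itemize}
\item a nonconstant series $x\in\C[[z-q]]$; we write $r=r_q$ for the order of $x-x(q)$ and $G=G_q$ for the cyclic group of its $r$ formal deck transformations;
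\item a series $y\in\C((z-q))$ such that $y\circ\sigma\ne y$ for all $\sigma\in G\setminus\{1\}$.
\end{itemize}
The condition on $y$ says only that the denominators below are nonzero.

We write the recursion for the series $\omega_n=\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$, always omitting $(g,n)=(0,1)$. For a finite set $S$ of arguments, let $\cR(S;w_{\set n})$ be the sum of the products $\prod_\beta\omega_{|\beta|}(\beta)$ over all partitions of $S\sqcup w_{\set n}$ into blocks $\beta$ each of which meets $S$. Put
\begin{equation}\label{eq:S}
\cS_q(z;w_{\set n})=\sum_{\emptyset\ne\Gamma\subset G_q\setminus\{1\}}
\frac{\hbar^{|\Gamma|}\,\cR(\{z\}\cup\Gamma z;w_{\set n})}{\prod_{\sigma\in\Gamma}\bigl((y(\sigma z)-y(z))\,dx(z)\bigr)} .
\end{equation}
The Bouchard--Eynard recursion is
\begin{equation}\label{eq:BE}
\omega_{n+1}(z_0,w_{\set n})=\delta_{n,1}B(z_0,w_1)-\sum_{q\in P}\res_{z=q}\;\cS_q(z;w_{\set n})\int_q^zB(z_0,\cdot).
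\end{equation}
It determines the $\omega_n$ order by order in $\hbar$. Until symmetry is known, the arguments in each block are listed in some fixed order. If all $r_q=2$, this is the recursion of~\cite{EO}.

\begin{theorem}\label{th:main}
For any input data as above the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The differential $\omega^{(0)}_3$ is symmetric.
\item For each $q\in P$ there is a power series $\kappa\in\C[[z-q,w-q]]$ such that
\begin{equation}\label{eq:kappa}
\kappa(z,\sigma z)=\frac{z-\sigma z}{y(z)-y(\sigma z)}\qquad\text{for all }\sigma\in G_q\setminus\{1\}.
\end{equation}
\item All $\omega^{(g)}_n$ are symmetric, and they form a KP integrable system.
\end{enumerate}
\end{theorem}

If $y$ is regular at $q$ and $dy(q)\ne0$, we can take $\kappa=(z-w)/(y(z)-y(w))$. So the theorem contains \cite[Theorems~1.1 and~4.1]{rational}, and its proof does not use them. The proof also produces the determinantal kernel, that is, the affine coordinates of the tau functions. Such a description was left aside in~\cite[Remark~1.2]{rational}.

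Condition (b) does not depend on the local coordinate, since a change of coordinate multiplies $z-w$ by an invertible series. When $y\,dx$ is regular, it takes the following form.

\begin{proposition}\label{prop:list}
Let $x=x(q)+\zeta^r$ with $r\ge2$, let $y=\sum_{m\ge1}y_m\zeta^{m-r}$, and let $s$ be the least $m$ with $y_m\ne0$ and $r\nmid m$. Then \textup{(b)} holds at $q$ if and only if
\[
r\equiv\pm1\pmod s,\qquad\text{or}\qquad s\mid r\ \text{ and }\ y_{s+1}\ne0 .
\]
\end{proposition}

\begin{remark}
Symmetry for $r\equiv\pm1\pmod s$ was proved in~\cite{BBCCN} by means of $W$-algebras. The second family appears to be new. It shows that the necessity of $r\equiv\pm1\pmod s$ stated in~\cite{BBCCN} has to be read for coprime $r,s$. For example, for $x=z^4$ and $y=z^{-2}+z^{-1}$, formula~\eqref{eq:03} below gives $\omega^{(0)}_3=-\frac14\prod_{i=1}^3dz_i/z_i^2$.
\end{remark}

\subsection{Background}
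A \emph{system} on a connected Riemann surface is a sequence of symmetric $n$-differentials $\omega_n$, $n\ge1$, which are power series in $\hbar$ with meromorphic coefficients. The differential $\omega_2$ has a double pole with biresidue $1$ on the diagonal. All other poles lie, in each argument, in a fixed finite set, and the points outside this set are called \emph{regular}. The \emph{moments} $M(S)$ of a system are the sums of $\prod_\beta\omega_{|\beta|}(\beta)$ over all partitions of $S$.

A regular point $o$ and a local coordinate $\xi$ at $o$ define a series $\tau=\tau_{o,\xi}(t_1,t_2,\dots)$ by $\tau(0)=1$ and
\[
\omega_n=\delta_{n,2}\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}+\sum_{k_1,\dots,k_n\ge1}\frac{\partial^n\log\tau}{\partial t_{k_1}\cdots\partial t_{k_n}}(0)\prod_{i=1}^n\xi_i^{k_i-1}d\xi_i .
\]
The system is \emph{KP integrable} if $\tau$ is a KP tau function. We use three known facts, see \cite[Theorems~2.3 and~4.4]{swap} and, for general series in $\hbar$, \cite[Section~1.2]{np} and \cite[Section~2]{blobbed}.

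\begin{enumerate}[(K1)]
\item KP integrability depends neither on $(o,\xi)$ nor on $\omega_1$.
\item Put $[a]=(a,a^2/2,a^3/3,\dots)$ and
$\Omega_m=\det\bigl(\frac1{a_i-b_j}\bigr)_{i,j=1}^m\,\tau\bigl(\sum_{i=1}^m([a_i]-[b_i])\bigr)$.
KP integrability is equivalent to the Fay identities $\Omega_m=\det(\Omega_1(a_i,b_j))$, $m\ge1$.
\item KP integrability is equivalent to the existence of a kernel $K(a,b)=\frac1{a-b}+A(a,b)$, with $A$ a power series, such that
\begin{equation}\label{eq:det}
\omega_1=A(\xi,\xi)\,d\xi,\qquad
\omega_n=(-1)^{n-1}\!\!\sum_{n\text{-cycles }\pi}\ \prod_{i=1}^nK(\xi_i,\xi_{\pi(i)})\,d\xi_i\quad(n\ge2).
\end{equation}
One can then take $K=\Omega_1$.
\end{enumerate}
Equivalently, \eqref{eq:det} says that $M(\xi_{\set n})=\det(K(\xi_i,\xi_j))\prod d\xi_i$, where $K(\xi,\xi)$ stands for $A(\xi,\xi)$.

The proof of Theorem~\ref{th:main} uses an idea of Berg\`ere--Eynard~\cite{BeE} and Belliard--Eynard--Marchal~\cite{BEM1,BEM2}: determinants built from a linear differential system satisfy loop equations. The closest earlier work is~\cite{BBKN}, which relates such systems to the Bouchard--Eynard recursion on the monomial curves $x=z^r$, $y=z^{s-r}$. Our $x$ and $y$ are arbitrary germs, so there is no global differential system. We construct a formal one at each $q\in P$ and impose the resulting local conditions on rational functions, in the spirit of Wilson's adelic Grassmannian~\cite{Wil}.

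\subsection{Extensions and applications}
Theorem~\ref{th:blobs} shows that, on any Riemann surface, a blobbed recursion is KP integrable \emph{if and only if} its blobs are. It applies to both extensions of TR. For generalized TR the ``if'' part is the main theorem of~\cite{blobbed}. As a consequence, the Borot--Eynard conjecture holds for the Bouchard--Eynard recursion, and theta functions give the only holomorphic blobs that make the recursion KP integrable (Corollary~\ref{cor:theta}).

Theorem~\ref{th:converse} reverses the implication of~\cite{rational}. It reconstructs $y$ and the recursion from a KP integrable system. To our knowledge, neither converse has appeared before.

\subsection{Organization of the paper}
Section~\ref{sec:lattices} builds KP integrable systems from local data, and Section~\ref{sec:proof} proves Theorem~\ref{th:main}. Blobs and higher genus are treated in Section~\ref{sec:general}, and the characterization of TR in Section~\ref{sec:converse}. Proposition~\ref{prop:list} is proved in Appendix~\ref{sec:list}.

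\subsection{Notation}
We write $\set n=\{1,\dots,n\}$ and $z_I=\{z_i\}_{i\in I}$, and $[u^d]$ extracts a coefficient. When working at one point we assume $q=0$ and $x(q)=0$, and we use
\begin{itemize}
\item the rings $\cO=\C[[z]]$, $\cK=\C((z))$, $\cO_x=\C[[x]]$, $\cK_x=\C((x))$;
\item the derivatives $f'=df/dz$ and $\dot f=df/dx$;
\item the trace $\Tr f=\sum_{\sigma\in G}f\circ\sigma\in\cK_x$.
\end{itemize}
Since $\res_{z=0}f\,dx=\res_{x=0}\Tr(f)\,dx$, the $\cO_x$-module dual to $\cO$ under the trace form is $\cO/x'$. The basis dual to a $\cK_x$-basis $e_1,\dots,e_r$ of $\cK$ is denoted by $e^1,\dots,e^r$. It satisfies
\begin{equation}\label{eq:dual}
\textstyle\sum_ie_i(\sigma z)\,e^i(\rho z)=\delta_{\sigma,\rho},\qquad\sigma,\rho\in G .
\end{equation}

\section{Determinantal kernels from local lattices}\label{sec:lattices}

Condition (b) is not used in this section. At each $q\in P$ fix an $\cO_x$-basis $e_1,\dots,e_r$ of $\cO$. Define a matrix $L$ over $\cK_x$ and an operator $D$ by
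\[
y\,e_i=\sum_je_jL_{ji},\qquad D=\frac d{dx}-\frac{x''}{2(x')^2}.
\]
The first lemma is a formal WKB construction.

\begin{lemma}\label{lem:WKB}
There are $\psi_1,\dots,\psi_r\in\cK[[\hbar]]$ which reduce modulo $\hbar$ to an $\cO_x$-basis of $\cO$ and satisfy
\begin{equation}\label{eq:ODE}
(y+\hbar D)\psi_i=\textstyle\sum_j\psi_jL_{ji}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\End_{\cK_x}\cK=\bigoplus_{\sigma\in G}\cK\sigma$. Write $X_1\in\cK$ for the component of $X$ at the identity, so that the trace of $X$ equals $\Tr X_1$. The commutators with $y$ and with $D$ preserve each summand $\cK\sigma$, and the commutator with $y$ is invertible on it for $\sigma\ne1$.

Put $\nabla(\sum f_ie_i)=\sum\dot f_ie_i$ for $f_i\in\cK_x$. The operator $C=D-\nabla$ is $\cK_x$-linear, and $C_1=\sum_ie^iDe_i$. We claim that $C_1dx$ is regular. By~\eqref{eq:dual}, the power series $x'(w)\sum e_i(z)e^i(w)$ vanishes on $z=\sigma w$ for $\sigma\ne1$ and equals $x'$ on the diagonal. Hence it equals $u(z,w)\frac{x(z)-x(w)}{z-w}$ for a power series $u$ with $u(z,z)=1$. Differentiating in $z$ at $w=z$ gives
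\[
C_1x'=\sum_i e_i'e^i-\frac{x''}{2x'}=(\partial_zu)(z,z)\in\cO .
\]

Next we find $U=1+O(\hbar)$ in $(\End_{\cK_x}\cK)[[\hbar]]$, with $U_1=1$, and $\lambda\in\cK[[\hbar]]$ such that $(y+\hbar D+\hbar\lambda)U=U(y+\hbar\nabla)$. This equation reads
\begin{equation}\label{eq:gauge}
[y,U]+\hbar\bigl([D,U]+UC+\lambda U\bigr)=0 .
\end{equation}
Its identity component says $\lambda=-(UC)_1$, and the other components determine $U$ order by order. In particular $\lambda+C_1=O(\hbar)$. Multiplying \eqref{eq:gauge} by $U^{-1}$ and taking the trace gives $\Tr(\lambda+C_1)=-\frac d{dx}\log\det U$, where $\log\det U\in\hbar\cK_x[[\hbar]]$. Thus $(\lambda+C_1)dx$ has no residue.

It follows that $g=\exp\int\lambda\,dx$ exists in $\cK[[\hbar]]$ and reduces modulo $\hbar$ to a unit of $\cO$. Since $Dg=g(D+\lambda)$ as operators and $\nabla e_i=0$, the elements $\psi_i=g\,Ue_i$ satisfy~\eqref{eq:ODE}.
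\end{proof}

Define the lattices $W_q=\bigoplus_i\cO_x[[\hbar]]\psi_i$ and $W_q^\vee=\bigoplus_i\cO_x[[\hbar]]\psi^i$. The second is the annihilator of the first under the pairing $\res fg\,dx$. Let $H_+=\bigoplus_q\C[[z-q]]$, and let $H_-$ be the space of rational functions that vanish at $\infty$ and have poles only in $P$. Laurent expansion gives $\bigoplus_q\C((z-q))=H_+\oplus H_-$.

\begin{lemma}\label{lem:kernel}
There is a kernel $K(z,w)=\frac1{z-w}+A(z,w)$ with $A\in\hbar(H_-\otimes H_-)[[\hbar]]$ such that, for all $q\in P$ and $p\in\C\setminus P$, the expansions at $q$ satisfy
\begin{equation}\label{eq:inW}
K(\cdot,p)\in W_q,\qquad K(p,\cdot)/x'\in W_q^\vee .
\end{equation}
Moreover, at $(q,q)$ we have
\begin{equation}\label{eq:local}
\frac{K(z,w)}{x'(w)}=\sum_{i,j}\psi_i(z)\Bigl(\frac{\delta_{ij}}{x(z)-x(w)}+Q_{ij}(x(z),x(w))\Bigr)\psi^j(w)
\end{equation}
with $Q_{ij}\in\C[[x_1,x_2]][[\hbar]]$.
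\end{lemma}

\begin{proof}
Let $\iota\colon H_+[[\hbar]]\to W=\bigoplus_qW_q$ be the isomorphism that is $\cO_x[[\hbar]]$-linear at each $q$ and sends $\psi_i|_{\hbar=0}$ to $\psi_i$. Its components are $\iota_+=1+O(\hbar)$ and $\iota_-=O(\hbar)$. Hence $W$ is the graph of $\mathsf A=\iota_-\iota_+^{-1}$. Modulo any power of $\hbar$, the map $\iota$ lowers orders of vanishing by a bounded amount, so $\mathsf Af$ depends on finitely many Taylor coefficients of $f$. We can therefore define $A\in\hbar(H_-\otimes H_-)[[\hbar]]$ by
\[
(\mathsf Af)(z)=-\sum_q\res_{w=q}A(z,w)f(w)\,dw .
\]
For $f=1/(z-p)$ the residue theorem gives $\mathsf Af=A(\cdot,p)$. This is the first inclusion in~\eqref{eq:inW}. For $f=f_++f_-\in W$ it gives
\[
\sum_q\res_{w=q}K(p,w)f(w)\,dw=f_-(p)-(\mathsf Af_+)(p)=0 .
\]
Taking $f\in W_q$ proves the second inclusion.

Up to a unit, $x(z)-x(w)$ is $\prod_\sigma(z-\sigma w)$. By~\eqref{eq:dual}, the difference
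\[
K(z,w)-x'(w)\frac{\sum_i\psi_i(z)\psi^i(w)}{x(z)-x(w)}
\]
has no pole on any of the curves $z=\sigma w$. So its coefficients lie in $\C[[z,w]][1/zw]$, and \eqref{eq:local} holds with $Q_{ij}\in\C[[x_1,x_2]][1/x_1x_2][[\hbar]]$. Expand \eqref{eq:local} in powers of $z$. By the first inclusion, the coefficient of $\psi_i(z)$ contains no negative powers of $x(z)$. Hence $Q_{ij}$ contains no negative powers of $x_1$. The second inclusion gives the same for $x_2$.
\end{proof}

Define $\omega^K_n$ by~\eqref{eq:det} with $\xi=z$. The differential $\omega^K_n-\delta_{n,2}B$ is symmetric and has at most simple poles on the diagonals, so it has none. It is regular at $\infty$, because $K$ decays in each argument. Thus $\omega^K$ is a system with poles in $P$, and it is KP integrable by (K3). Let $M$ denote its moments, and put
\begin{equation}\label{eq:E}
\cE_q(z;w_{\set n})=\sum_{\Gamma\subset G\setminus\{1\}}
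\frac{\hbar^{|\Gamma|}\,M(\{z\}\cup\Gamma z\cup w_{\set n})}{\prod_{\sigma\in\Gamma}\bigl((y(\sigma z)-y(z))\,dx(z)\bigr)},
\qquad
\Pi=\prod_{\sigma\ne1}(y(\sigma z)-y(z)).
\end{equation}

\begin{lemma}\label{lem:loop}
For distinct $w_1,\dots,w_n\in\C\setminus P$ there are matrices $V_1,V_2$ over $\cO_x[[\hbar]]$ such that
\begin{equation}\label{eq:bigdet}
\frac{\cE_q(z;w_{\set n})}{dx(z)\prod_j dw_j}=\frac{\hbar^{r-1}}{\Pi}
\det\begin{pmatrix}\hbar^{-1}(L-y(z))+Q(x,x)&V_1\\V_2&(K(w_i,w_j))\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Form the matrix of values of $K$ at the $r+n$ points $\sigma z$, $w_j$. Divide the column of $\sigma z$ by $x'(\sigma z)$, and add $(y(\sigma z)-y(z))/\hbar$ to its diagonal entry. Call the result $N$. The entry added for $\sigma=1$ is zero. Expanding $\det N$ in the added entries shows that the left hand side of~\eqref{eq:bigdet} is $\hbar^{r-1}\Pi^{-1}\det N$.

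Let $\Psi_{\sigma i}=\psi_i(\sigma z)$, so that $(\Psi^{-1})_{i\sigma}=\psi^i(\sigma z)$. From~\eqref{eq:local} we obtain
\[
\frac{K(\sigma z,\rho z)}{x'(\rho z)}=\sum_i(D\psi_i)(\sigma z)\,\psi^i(\rho z)+\bigl(\Psi Q(x,x)\Psi^{-1}\bigr)_{\sigma\rho}.
\]
For $\sigma\ne\rho$ this is l'H\^opital's rule together with~\eqref{eq:dual}. For $\sigma=\rho$ we also use
\[
\frac1{x(z)-x(w)}-\frac1{(z-w)x'(w)}=-\frac{x''(w)}{2x'(w)^2}+O(z-w).
\]
By~\eqref{eq:ODE}, the upper left block of $N$ is therefore $\Psi\bigl(\hbar^{-1}(L-y(z))+Q(x,x)\bigr)\Psi^{-1}$. By~\eqref{eq:inW}, the off-diagonal blocks have the form $\Psi V_1$ and $V_2\Psi^{-1}$. Conjugating by $\Psi\oplus1$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The implication (c)$\Rightarrow$(a) is trivial. For the other two we use the ring
\[
\cB=\C[[z,w]]/(x(z)-x(w))=\cO\otimes_{\cO_x}\cO .
\]
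It is a free module over $\cO=\C[[z]]$ with basis $e_i(w)$. The map $h\mapsto(h(z,\sigma z))_{\sigma}$ identifies $\cK\otimes_\cO\cB$ with $\cK^G$. The ideal $I=(w-z)\cB$ is the kernel of $h\mapsto h(z,z)$, so it is a free direct summand of rank $r-1$.

\subsection{From (a) to (b)}
Let $u,v,f\in\cO$. Multiply $\omega^{(0)}_3(z_0,z_1,z_2)$ by $u(z_0)v(z_1)f(z_2)$ and take the residues at $q=0$ in all three arguments. By~\eqref{eq:BE} the result is
\begin{multline}\label{eq:03}
\res_{z=0}\,(u(z)-u(0))\sum_{\sigma\ne1}\frac{\dot v(z)\dot f(\sigma z)+\dot f(z)\dot v(\sigma z)}{y(z)-y(\sigma z)}\,dx\\
=\res_{z=0}\,df(z)\sum_{\sigma\ne1}\frac{(u(z)-u(\sigma z))\,\dot v(\sigma z)}{y(z)-y(\sigma z)} .
\end{multline}
To get the equality, substitute $\sigma^{-1}z$ for $z$ in the terms containing $\dot f(\sigma z)$. By (a), the result is symmetric in $u,v$ for every $f$. Therefore
\[
\sum_{\sigma\ne1}\frac{(u(z)-u(\sigma z))\,v'(\sigma z)-(v(z)-v(\sigma z))\,u'(\sigma z)}{x'(\sigma z)\,(y(z)-y(\sigma z))}\in\cO .
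\]
This expression is bilinear in $u,v$. So the inclusion remains true if $u(w),v(w)$ are polynomials in $w$ with coefficients in $\cO$, and the derivatives are taken in $w$. For $u=(w-z)^{k+2}$ and $v=w-z$ the numerator is $(k+1)(\sigma z-z)^{k+2}$. Hence
\[
\sum_{\sigma\in G}h_\sigma\frac{(\sigma z-z)^k}{x'(\sigma z)}\in\cO\quad(k\ge0),
\qquad\text{where } h_1=0,\quad h_\sigma=\frac{(z-\sigma z)^2}{y(z)-y(\sigma z)}\ \ (\sigma\ne1).
\]
By the binomial formula, the same holds with $(\sigma z)^k$ in place of $(\sigma z-z)^k$.

Take the $\cO_x$-basis $e_i$ of $\cO$ dual to $e^i=z^{i-1}/x'$. The coordinates of $h\in\cK^G$ in the basis $e_i(w)$ are $\sum_\sigma h_\sigma e^i(\sigma z)$, and we have just shown that they lie in $\cO$. So $h\in\cB$. Since $h_1=0$, we have $h=(z-w)\kappa$ for some $\kappa\in\cB$. This is~\eqref{eq:kappa}.

\subsection{From (b) to (c)}
Condition (b) enters only through the next lemma.

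\begin{lemma}\label{lem:minors}
If \textup{(b)} holds, then every minor of $L-y(z)$, including the empty minor $1$, lies in $\Pi\cdot\cO/x'$.
\end{lemma}

\begin{proof}
The matrix $L-y(z)$ represents the multiplication $T$ by $y(w)-y(z)$ on $\cK\otimes_\cO\cB$. Its determinant is zero. Let $S\colon\cB\to I$ be the multiplication by $w-z$, and let $\kappa_I\colon I\to I$ be the multiplication by $\kappa$. Both have matrices over $\cO$. Comparing components in $\cK^G$ and using~\eqref{eq:kappa}, we find
\[
T=\kappa_I^{-1}S,\qquad\det\kappa_I=\Pi^{-1}\prod_{\sigma\ne1}(\sigma z-z).
\]
By Jacobi's formula for complementary minors, all minors of $\kappa_I^{-1}$ lie in $\cO/\det\kappa_I$. By the Cauchy--Binet formula, so do the minors of $T$ of size at most $r-1$. Finally, $\prod_{\sigma\ne1}(\sigma z-z)$ and $x'$ both have order $r-1$.
\end{proof}

Expand the determinant in~\eqref{eq:bigdet} in the minors of $\hbar^{-1}(L-y(z))$. Their coefficients lie in $\cO_x[[\hbar]]$. Hence Lemma~\ref{lem:minors} shows that the differential $\cE_q(z;w_{\set n})$ is regular at $z=q$.

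Let $\cS_q$ be given by~\eqref{eq:S} for the system $\omega^K$. Separating the blocks that consist of $w$'s alone, we get
\[
\cE_q(z;w_{\set n})=\sum_{J\subset\set n}\bigl(\omega^K_{|J|+1}(z,w_J)+\cS_q(z;w_J)\bigr)\,M(w_{\set n\setminus J}).
\]
By induction on $n$, the sum $\omega^K_{n+1}(z,w_{\set n})+\cS_q(z;w_{\set n})$ is regular at $z=q$.

In $\Tr(\cS_q/dx)$, the term $\cR(\Lambda z;w_{\set n})$ with $\Lambda\subset G$, $|\Lambda|\ge2$, has the factor
\[
\sum_{\rho\in\Lambda}\ \prod_{\sigma\in\Lambda\setminus\{\rho\}}\frac1{y(\sigma z)-y(\rho z)},
\]
which vanishes by Lagrange interpolation. So $\Tr(\cS_q/dx)=0$, and $\cS_q$ has no residue.

Thus $\omega^K_{n+1}(z,w_{\set n})-\delta_{n,1}B(z,w_1)$ is a rational differential in $z$ with poles only in $P$. It has no residues, and its principal part at $q$ is that of $-\cS_q$. Such a differential is the sum of its principal parts, and this equality is~\eqref{eq:BE}. Since \eqref{eq:BE} has a unique solution, $\omega_n=\omega^K_n$ for all $n$. The system $\omega^K$ is symmetric and KP integrable, which proves Theorem~\ref{th:main}.\qed

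\begin{remark}
The equality $\Tr(\cS_q/dx)=0$ also gives $\res_{z=q}x(z)^m\omega_{n+1}(z,w_{\set n})=0$ for $m\ge0$. So for $P=\{0\}$, $x=z^r$ and any $y$ satisfying (b), the series $\tau_{\infty,1/z}$ is a tau function of the $r$-KdV hierarchy. Up to a rescaling of variables, this includes all the partition functions $Z_{(r,s)}$ of~\cite{BBCCN}.
\end{remark}

\section{Generalized setting}\label{sec:general}

Let $\Sigma$ now be any connected Riemann surface, and let $\cF=\C[t_1,t_2,\dots]$. A \emph{local tau function} is a KP tau function $Z\in1+\hbar\cF[[\hbar]]$.

Take $q\in\Sigma$, a local coordinate $z$ at $q$, and germs $x,y$ satisfying (b). Run the recursion for these germs on the $z$-sphere with $P=\{0\}$, and put $Z_q(t)=\tau_{\infty,1/z}(-t)$. By Theorem~\ref{th:main}, this is a local tau function. The same construction applies to generalized TR, by~\cite{genTR,blobbed}.

Let $\varphi$ be a system on $\Sigma$ that is regular at $q$. Denote by $M^{\rm reg}(w_{\set m};p_{\set n})$ its moment $M(w_{\set m}\cup p_{\set n})$ in which $\frac{dw_idw_j}{(w_i-w_j)^2}$ is subtracted from every factor $\varphi_2(w_i,w_j)$. Here the $w_j$ are values of the coordinate $z$. Define $M_v$ for $v\in\cF[[\hbar]]$ by linearity from
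\[
M_{t_{k_1}\cdots t_{k_m}}(p_{\set n})=\Bigl(\prod_{j=1}^m\frac1{k_j}[w_j^{k_j-1}dw_j]\Bigr)M^{\rm reg}(w_{\set m};p_{\set n}).
\]
For $v\in1+\hbar\cF[[\hbar]]$, let $v*\varphi$ be the system whose moments are $M_v(p_{\set n})/M_v(\emptyset)$. It has the same singularity on the diagonal as $\varphi$, and its only new poles are at $q$. These operations commute for distinct points $q$.

\begin{definition}
Let $P\subset\Sigma$ be a finite set of points regular for $\varphi$. The \emph{blobbed system} with blobs $\varphi$ is obtained from $\varphi$ by applying $Z_q*$ for all $q\in P$.
\end{definition}

This is the operator form of the sums over bipartite graphs in~\cite{BS,blobbed}. For $\varphi_n=\delta_{n,2}B$ it is the Givental-type decomposition of the ordinary recursion~\cite{BBCCN}.

\begin{theorem}\label{th:blobs}
For arbitrary local tau functions $Z_q$, $q\in P$, the blobbed system is KP integrable if and only if $\varphi$ is KP integrable.
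\end{theorem}

\begin{proof}
We can treat one point $q$ at a time. We use the standard free fermion formalism~\cite{MJD,AZ}. Let $\tau=\tau_{q,z}$ be the series of $\varphi$. Put $\langle v\rangle=v(\partial_{t_1},\frac12\partial_{t_2},\dots)\tau|_{t=0}$ and
\[
J(z)=\sum_{k\ge1}\bigl(kt_kz^{k-1}+z^{-k-1}\partial_{t_k}\bigr)dz,\qquad
X(a,b)=\frac{{:}\exp\int_b^aJ{:}}{a-b}.
\]
By Wick's theorem for $J$, the ratio $\langle J(z_1)\cdots J(z_n)v\rangle/\langle v\rangle$ is the expansion at $q$ of the $n$-th moment of $v*\varphi$. For $|a_1|>|b_1|>|a_2|>\cdots$ we have
\[
\Omega^v_m\coloneqq\frac{\langle X(a_1,b_1)\cdots X(a_m,b_m)v\rangle}{\langle v\rangle}
=\det\Bigl(\frac1{a_i-b_j}\Bigr)\,
\frac{\bigl\langle{:}\exp\bigl(\sum_i\int_{b_i}^{a_i}J\bigr){:}\,v\bigr\rangle}{\langle v\rangle}.
\]
At each order in $\hbar$ the last fraction lies in $\C[[a,b]][1/\prod a_ib_i]$. Substitute $a_i=o+\alpha_i$, $b_i=o+\beta_i$ and expand in $\alpha,\beta$. This substitution is injective. It turns the fraction into $\tau_{o,z-o}(\sum_i([\alpha_i]-[\beta_i]))$ for the system $v*\varphi$, where each coefficient, a meromorphic function of $o$, is replaced by its Laurent series at $q$. By (K1) and (K2), the system $v*\varphi$ is therefore KP integrable if and only if
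\begin{equation}\label{eq:Wick}
\Omega^v_m=\det\bigl(\Omega^v_1(a_k,b_l)\bigr)\qquad\text{for all }m .
\end{equation}

For $i,j\ge0$ let $E_{ij}=[a^ib^j]X(a,b)$. These operators create a particle and a hole, so they commute and have square zero. A tau function with $Z(0)=1$ equals $\prod_{i,j}(1+c_{ij}E_{ij})\cdot1$, where the $c_{ij}$ are, up to sign, its coefficients at the hook Schur functions. For a local tau function $c_{ij}\in\hbar\C[[\hbar]]$, and the product is finite modulo any power of $\hbar$. Also $(1+cE_{ij})^{-1}=1-cE_{ij}$, and $1*\varphi=\varphi$. Hence both implications follow from one claim: if \eqref{eq:Wick} holds for $v$, then it holds for $\tilde v=(1+cE_{ij})v$, for any $c\in\hbar\C[[\hbar]]$.

To prove the claim, take the coefficient of $a_{m+1}^ib_{m+1}^j$ in the identity~\eqref{eq:Wick} for $m+1$. We get
\[
\frac{\langle X(a_1,b_1)\cdots X(a_m,b_m)E_{ij}v\rangle}{\langle v\rangle}
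=\det\begin{pmatrix}\Omega^v_1(a_k,b_l)&\mu(a_k)\\\nu(b_l)&d\end{pmatrix},
\]
where $\mu(a)=[b^j]\Omega^v_1(a,b)$ is computed for small $b$, $\nu(b)=[a^i]\Omega^v_1(a,b)$ is computed for small $a$, and $d=\langle E_{ij}v\rangle/\langle v\rangle$. The formula for the determinant of a rank one perturbation now gives
\[
\Omega^{\tilde v}_m=\det\Bigl(\Omega^v_1(a_k,b_l)-\frac{c\,\mu(a_k)\nu(b_l)}{1+cd}\Bigr)
\]
for every $m$. This is \eqref{eq:Wick} for $\tilde v$.
\end{proof}

Suppose that $\Sigma$ is compact of genus $\mathfrak g$. Let $B$ be its normalized Bergman kernel, $\eta$ the vector of normalized holomorphic differentials, and $\theta$ the Riemann theta function. For $e\in\C^{\mathfrak g}[[\hbar]]$ with $\theta(e|_{\hbar=0})\ne0$, the \emph{Krichever system} is
\[
\varphi^{e}_n=\delta_{n,2}B+\Bigl(\prod_{i=1}^n\eta(p_i)\cdot\partial_e\Bigr)\log\theta(e).
\]
It is KP integrable by Krichever's theorem, see~\cite[Section~2.3]{np}. Following~\cite{blobbed}, the blobbed systems with these blobs are called \emph{non-perturbative}.

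\begin{corollary}\label{cor:theta}
Let $\Sigma$ be compact, let the germs $x,y$ satisfy \textup{(b)}, and let all $\varphi_n-\delta_{n,2}B$ be holomorphic. The blobbed system is KP integrable if and only if there is an $e$ such that $\varphi_n=\varphi^e_n$ for all $n\ge2$.
\end{corollary}

\begin{proof}
The ``if'' part follows from Theorem~\ref{th:blobs} and (K1). Conversely, if the blobbed system is KP integrable, then so is $\varphi$. Let $\tau=\tau_{o,\xi}$ be its tau function and $W\subset\C((\xi))[[\hbar]]$ the corresponding point of the Sato Grassmannian.

Let $R$ be the ring of meromorphic functions with poles only at $o$, and let $f=\sum f_k\xi^k\in R$. The residue theorem for $f\varphi_n$ in the first argument gives $\sum_{k\ge1}(f_{-k}\partial_{t_k}+kf_kt_k)\tau=0$. By the boson--fermion correspondence, $fW\subset W$. So the reduction $W_0$ of $W$ modulo $\hbar$ is a point of the Grassmannian stable under $R$. By the Krichever correspondence~\cite[Sections~6 and~9]{SW}, $W_0$ is the module of sections of a line bundle over $\Sigma\setminus\{o\}$. Its tau function is that of $\varphi^{e_0}$ for some $e_0\in\C^{\mathfrak g}$, up to the exponential of a linear function.

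The $R$-module $W_0$ is projective, so $W\to W_0$ has an $R$-linear section. Since $W_0$ has rank one, this section is the multiplication by $\exp h$ for some $h\in\hbar\C((\xi))[[\hbar]]$. Thus $W=\exp(h)\,W_0[[\hbar]]$. Multiplication by $\exp h$ shifts the times by $O(\hbar)$ and multiplies the tau function by the exponential of a linear function. This changes only $\varphi_1$ and the vector $e_0$.
\end{proof}

\section{Application: a characterization of topological recursion}\label{sec:converse}

We return to the setting of~\cite{rational}, with $\Sigma=\C P^1$ and all $r_q=2$. Choose formal coordinates $\zeta$ at the points of $P$ with $x=x(q)+\zeta^2/2$. For $f\in H_+[[\hbar]]$ put
\[
(\delta_f\omega)_n(z_{\set n})=\sum_{q\in P}\res_{w=q}f(w)\,\omega_{n+1}(w,z_{\set n}).
\]
Call a system \emph{odd} if it has the form $\omega_n=\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$ with $\omega^{(0)}_2=B$, is regular outside $P$, and satisfies $\delta_f\omega=0$ for every $f$ that is even in $\zeta$. The last condition is the linear loop equations. Call an odd system \emph{nondegenerate} if $\omega^{(0)}_3$ has a pole at every point of $P$.

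For $y\in H_+$ with $dy\ne0$ at all points of $P$, let $\omega^y$ be the system produced by TR. It is odd and nondegenerate. For $d\Phi=y\,dx$ it satisfies the dilaton equation~\cite{EO}
\begin{equation}\label{eq:dilaton}
\hbar^2\partial_\hbar\omega=-\delta_\Phi\omega .
\end{equation}

\begin{theorem}\label{th:converse}
Let $\omega$ be an odd nondegenerate system.
\begin{enumerate}[\upshape(1)]
\item It is KP integrable if and only if there are $y$ as above and $f=\sum_{h\ge1}\hbar^{2h-1}f_h$, with $f_h\in H_+$, such that $\omega_n=(e^{\delta_f}\omega^y)_n$ for all $n\ge2$.
\item It equals $\omega^y$ for some $y$ if and only if it is KP integrable and satisfies \eqref{eq:dilaton} for some $\Phi\in H_+$.
\end{enumerate}
\end{theorem}

The system $e^{\delta_f}\omega^y$ is the Taylor series of TR under the shift of $y\,dx$ by $\hbar\,df$. For $P=\{0\}$ and $x=z^2/2$, part (1) is a version of the description of monotone KdV solutions as shifts of the Witten--Kontsevich solution, cf.~\cite{DZ}. In contrast with~\cite{BEM2}, neither a differential system nor the function $y$ is assumed to be given.

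For $q\in P$ and $n\ge2$ put
\[
c_{q,n}(\omega)=\res_{z_1=q}\cdots\res_{z_n=q}\,(\omega_n-\delta_{n,2}B)\prod_{i=1}^n\zeta(z_i)=\sum_g\hbar^{2g-2+n}c^{(g)}_{q,n}(\omega).
\]

\begin{lemma}\label{lem:unique}
Let $\omega,\tilde\omega$ be odd KP integrable systems with $\omega_1=\tilde\omega_1=0$ and $\omega-\tilde\omega=\hbar^k\Delta+O(\hbar^{k+1})$, where $k\ge1$. Fix $q\in P$. If $c_{q,n}(\omega)\equiv c_{q,n}(\tilde\omega)$ modulo $\hbar^{k+1}$ for all $n\ge2$, then no $\Delta_n$ has a pole at $q$.
\end{lemma}

\begin{proof}
By (K3), the system $\omega$ is given by~\eqref{eq:det} with the kernel
\[
\frac1{z-w}\exp\Bigl(\sum_n\frac1{n!}\int_w^z\!\cdots\!\int_w^z(\omega_n-\delta_{n,2}B)\Bigr),
\]
and likewise for $\tilde\omega$. The sum is finite at each order in $\hbar$, and the integrands have no residues. So the two kernels differ by $\hbar^kA+O(\hbar^{k+1})$ with $A\in H_-\otimes H_-$. Define a functional on $\bigoplus_{p,p'\in P}\C[[a-p,b-p']]$ by
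\[
\ell(h)=\sum_{p,p'}\res_{a=p}\res_{b=p'}A(a,b)h(a,b)\,da\,db .
\]
It depends on finitely many Taylor coefficients of $h$, and $A(z,w)=\ell\bigl(\frac1{(z-a)(w-b)}\bigr)$. Linearize \eqref{eq:det} at the kernel $\frac1{z-w}$ and use the identity
\[
\sum_{\pi\in S_n}\frac1{(b-z_{\pi(1)})(z_{\pi(1)}-z_{\pi(2)})\cdots(z_{\pi(n)}-a)}=\frac{(b-a)^{n-1}}{\prod_i(b-z_i)(z_i-a)},
\]
which follows by induction on $n$. We get
\begin{equation}\label{eq:linear}
\Delta_n=\ell\Bigl(\frac1{b-a}\prod_{i=1}^n\Bigl(\frac{dz_i}{z_i-b}-\frac{dz_i}{z_i-a}\Bigr)\Bigr).
\end{equation}
Hence the residue pairing of $\Delta_n$ with $u_1,\dots,u_n\in H_+$ equals $\ell\bigl(\prod_i(u_i(b)-u_i(a))/(b-a)\bigr)$.

For polynomials $u_i$ and $n\ge1$, these arguments of $\ell$ span $\C[a,b]$: take $u_1$ arbitrary and $u_2=\dots=u_n=z$. Add one more test function $u$ that is even in $\zeta$. Since both systems are odd, we find that $\ell$ vanishes on all multiples of $u(b)-u(a)$. Locally constant $u$ show that $\ell=\sum_p\ell_p$ with $\ell_p$ supported at $(p,p)$. The choice $u=\zeta^2$ shows that $\ell_q$ vanishes on the ideal generated by $\zeta(b)^2-\zeta(a)^2$.

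Since $\Delta_1=0$, the functional $\ell_q$ also kills all divided differences $(u(b)-u(a))/(b-a)$. By the assumption on $c_{q,n}$, it kills $(\zeta(b)-\zeta(a))^n/(b-a)$ for $n\ge2$. Every power series is the sum of a divided difference and a series vanishing on the diagonal. The latter can be written as $h\cdot(\zeta(b)-\zeta(a))^2/(b-a)$, and modulo $\zeta(a)+\zeta(b)$ the factor $h$ is a power series in $\zeta(b)-\zeta(a)$. Therefore $\ell_q=0$, and \eqref{eq:linear} has no pole at $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Take $y\,dx=d\Phi_0$, where $\Phi_0=\sum_{d\ge1}T_{q,d}\,\zeta^{2d+1}$ at $q$ and $T_{q,1}\ne0$. We use three published facts.
\begin{itemize}
\item The derivative of $\omega^y$ along a variation $u$ of $\Phi_0$ is $\delta_u\omega^y$, see~\cite{EO} and \cite[Section~3]{rational}.
\item The flows of the operators $\delta_f$ preserve KP integrability \cite[Section~2]{rational}.
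\item By~\cite{Eyn,DOSS}, for $n\ge2$ the TR differential $\omega^{(0)}_{n+1}$ is a combination of products $\prod_{i=0}^n\xi_{q_i,d_i}(z_i)$, where the only singular term of the form $\xi_{q,d}$ is $\zeta^{-2d-2}d\zeta$ at $q$. A product occurs only if $\sum d_i\le n-2$. In the case of equality it occurs only if all $q_i$ are one point $q$, and its coefficient is then a nonzero number times $T_{q,1}^{1-n}$.
\end{itemize}
Let $\gamma_{q,n;p,d}$ be the iterated residue of this $\omega^{(0)}_{n+1}$ against $\zeta^{2d+1}$ at $p$ in one argument and against $\zeta$ at $q$ in the other $n$ arguments. The third fact gives
\begin{equation}\label{eq:triangular}
\gamma_{q,n;p,d}=0\quad(d>n-2),\qquad\gamma_{q,n;p,n-2}=\delta_{p,q}\,\gamma_nT_{q,1}^{1-n},\quad\gamma_n\in\C^*.
\end{equation}

(1) The system $\tilde\omega=e^{\delta_f}\omega^y$ is odd. It is KP integrable by Theorem~\ref{th:main} and the second fact. With (K1) this proves the ``if'' part.

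Now let $\omega$ be KP integrable. When applying Lemma~\ref{lem:unique} we replace the components with $n=1$ by zero, as (K1) allows. Comparing $\omega$ with the system $\delta_{n,2}B$ for $k=1$ shows that $c^{(0)}_{q,3}(\omega)\ne0$ for all $q$. We choose $y$ and $f$ so that $c_{q,n}(\tilde\omega)=c_{q,n}(\omega)$ for all $q$ and $n$.

The genus zero part of $\tilde\omega$ does not depend on $f$. We have $c^{(0)}_{q,3}(\tilde\omega)=\gamma_2/T_{q,1}$, which determines $T_{q,1}$. For $n\ge4$, the first fact and~\eqref{eq:triangular} give
\[
c^{(0)}_{q,n}(\tilde\omega)=\gamma_nT_{q,1}^{1-n}T_{q,n-2}+(\text{a function of the }T_{p,d}\text{ with }d<n-2).
\]
This determines the other $T_{q,d}$ successively. Next take $f_h=\sum_{d\ge0}f_{h,p,d}\,\zeta^{2d+1}$ at $p$. For $g\ge1$ and $n\ge2$,
\[
c^{(g)}_{q,n}(\tilde\omega)=\sum_{p,d}\gamma_{q,n;p,d}\,f_{g,p,d}+(\text{a function of }y,f_1,\dots,f_{g-1}).
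\]
By~\eqref{eq:triangular} this is a triangular system, and it determines $f_g$. Lemma~\ref{lem:unique} and induction on $k$ now give $\omega_n=\tilde\omega_n$ for $n\ge2$, because a differential without poles on the sphere is zero.

(2) The ``only if'' part is Theorem~\ref{th:main} together with~\eqref{eq:dilaton}. For the converse, take $\Phi_0$ and $f$ as constructed in (1). The operators $\delta_u$ commute, so the dilaton equation for $\omega^y$ gives $\hbar^2\partial_\hbar\tilde\omega=-\delta_{\Phi_0-\hbar^2\partial_\hbar f}\,\tilde\omega$. Comparing with \eqref{eq:dilaton} for $\omega$, we get
\[
(\delta_u\omega)_n=0\quad(n\ge2),\qquad\text{where $u$ is the odd part of }\Phi-\Phi_0+\hbar^2\partial_\hbar f .
\]
Suppose $u\ne0$, and let $\sum_du_{p,d}\,\zeta^{2d+1}$ be its lowest nonzero coefficient in $\hbar$. The genus zero terms give $\sum_{p,d}\gamma_{q,n;p,d}\,u_{p,d}=0$ for all $q$ and $n\ge2$, which contradicts~\eqref{eq:triangular}. So $f=0$ and $\Phi-\Phi_0$ is even. Thus $\omega_n=\omega^y_n$ for $n\ge2$. Finally, \eqref{eq:dilaton} for $n=1$ expresses $(2g-1)\omega^{(g)}_1$ through $\omega^{(g)}_2$, so $\omega_1=\omega^y_1$ as well.
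\end{proof}

\appendix

\section{The local condition in coordinates}\label{sec:list}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
We use the coordinate $\zeta$ and drop the terms of $y$ with $r\mid m$, which do not affect~\eqref{eq:kappa}.

\emph{Sufficiency.} The power series $Y=\zeta^ry$ has order $s$. For $k\ge1$ put $t=Y^k/\zeta^r$. At two points with the same value of $x$,
\[
\frac{t_1-t_2}{y_1-y_2}=\sum_{j=0}^{k-1}Y_1^jY_2^{k-1-j},\qquad
\frac{t_1^{-1}-t_2^{-1}}{y_1-y_2}=-t_1^{-1}t_2^{-1}\sum_{j=0}^{k-1}Y_1^jY_2^{k-1-j},
\]
where the subscripts $1,2$ denote values at the two points. If $ks=r+1$, then $t$ is a local coordinate. If $ks=r-1$, then $1/t$ is one. If $ks=r$, $s\ge2$ and $y_{s+1}\ne0$, then $t-t(0)$ is one. In each case (b) holds in that coordinate.

\emph{Necessity.} For $\epsilon^r=1$, $\epsilon\ne1$, put $\kappa_\epsilon=(1-\epsilon)\zeta/(y(\zeta)-y(\epsilon\zeta))$. By (b), the coefficient $[\zeta^d]\kappa_\epsilon$ is given by a polynomial in $\epsilon$ of degree at most $d$, and it vanishes for $d<0$. The order of $\kappa_\epsilon$ is $r-s+1$ if $\epsilon^s\ne1$, and at most $r-s$ otherwise. Let $c=\gcd(r,s)$.

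Suppose $c>1$, and let $d\le r-s$ be the least of these orders. The corresponding polynomial is nonzero, and it vanishes at the $r-c$ roots of unity with $\epsilon^s\ne1$. Hence $r-c\le d\le r-s$. This forces $s=c$ and $d=r-s$, that is, $s\mid r$ and $y_{s+1}\ne0$.

Suppose $c=1$. Then $s\le r+1$, and there is a polynomial $p$ of degree at most $r-s+1$ with $p(\epsilon)=(1-\epsilon)/(1-\epsilon^s)$. The polynomial $(1-X^s)p(X)-(1-X)$ has degree at most $r+1$ and vanishes at all $r$-th roots of unity. So it equals $(1-X^r)(\alpha+\beta X)$, and
\[
X-1\equiv\alpha+\beta X-\alpha X^r-\beta X^{r+1}\pmod{X^s-1}.
\]
If $r\not\equiv\pm1\pmod s$, the exponents $0,1,r,r+1$ are distinct modulo $s$. Then $\alpha=-1$ and $\alpha=0$, a contradiction.
\end{proof}

\end{document}
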